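# Reconstructing the Double Deeply Virtual Compton Scattering (DDVCS) amplitude with an electron beam alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Double Deeply Virtual Compton Scattering (DDVCS) probes Generalized Parton Distributions (GPDs) at independent values of their two scaling variables. Existing projections separate its contributions to $ep\to ep\mu^+\mu^-$ by comparing electron and positron beams, after integration over the muon angles. We prove that, if these angles are kept, a polarized electron beam of one energy on an unpolarized target determines the 18 complex Compton amplitudes, generically up to a single phase. No choice of beam charge, energy or polarization can give more on such a target. Of the 35 real parameters obtained, 28 follow linearly from the data, against at most 6 for the 5-fold observables with both beam charges. The result holds at lowest order in QED, with the muon mass included. It requires no twist expansion, GPD model, full acceptance or absolute normalization. At leading twist it separates the complex form factors $\mathcal H$, $\mathcal E$ and $\widetilde{\mathcal H}$.

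## 1. Introduction

GPDs enter three Compton reactions: deeply virtual Compton scattering (DVCS), where the final photon is real, timelike Compton scattering (TCS), where the initial photon is real, and DDVCS, where neither is. The second virtuality makes the generalized Bjorken variable $\xi'$ independent of the skewness $\xi$ [1,2]. At leading order, the Compton form factor (CFF) of the GPD $H$ is

$$
\mathcal H(\xi',\xi,t)=\sum_q e_q^2\int_{-1}^1dx\,H^q(x,\xi,t)\left[\frac1{x-\xi'+i0}+\frac1{x+\xi'-i0}\right], \tag{1}
$$

and similarly for $E$. The imaginary part thus samples the GPD away from $x=\pm\xi$. To use this information, for instance in the sum rule for $H+E$ [3], the CFFs must first be separated from each other.

Zhao [4] projected three DDVCS observables for JLab at 11 GeV: the unpolarized cross section $\sigma_{\rm UU}$, the beam spin difference $\Delta\sigma_{\rm LU}$ and the beam charge difference $\Delta\sigma^{\rm C}$. They are integrated over the muon angles, and the two differences use positrons to remove the squared Compton amplitude. The SoLID study [5] regards both beam charges as essential for this separation, and its leading-twist fits determine mainly $\mathcal H$. Later work gives the full lowest-order amplitudes [6], TCS-like and polarized-target asymmetries [7], and projections for $\mu$CLAS12 [8], all for a leading-twist Compton tensor.

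It is well known that the part of the cross section odd under exchange of the produced leptons is linear in the Compton amplitude. This was used for TCS in [9] and at low energy in [10]. The work closest to ours is that of Belitsky and Müller [2], who derived the 7-fold DDVCS cross section and its charge and angular asymmetries to leading power. For DVCS, a complete set of observables is known with both beam charges and polarized targets [11]. Separations of its leading-twist CFFs have been studied through electric, magnetic and axial terms [12], harmonics [13] and numerical ranks [14]. The observable amplitude parameters of vector-meson production are counted in [15]. To our knowledge, it has not been established how much of the general DDVCS amplitude the angular distribution determines.

This paper answers that question. Section 2 sets up the kinematics and gives both interference terms exactly. Section 3 proves the reconstruction theorem. Section 4 derives estimators and compares their statistical errors with those of the 5-fold method. Section 5 concludes.

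## 2. Kinematics and experimental observables

We consider $e(k)\,p(p)\to e(k')\,p(p')\,\mu^-(\ell_-)\,\mu^+(\ell_+)$ at lowest order in QED. The electron is massless, and the muon and proton have masses $m$ and $M$. Define

$$
q=k-k',\quad q'=\ell_-+\ell_+,\quad r=q'-q,\quad K=k+k',\quad d=\ell_--\ell_+,
$$

with $q^2=-Q^2$, $q'^2=Q'^2$ and $r^2=t=-R^2$.

We work in the interior of phase space: $Q'>2m$, the momenta $p,q,q'$ are linearly independent, and the electron is not scattered exactly backward. The Sachs form factors $G_E,G_M$ are taken as known and nonzero. We also require

$$
-t<Q^2,\qquad t\neq t_*\equiv-\,m^2\,\frac{Q^2+Q'^2}{Q'^2+m^2}. \tag{2}
$$

The first condition follows from the cuts of [4]. The second removes one surface. At the kinematics of the $\phi$ distributions displayed in [4], $-t_*<0.06\ \mathrm{GeV}^2$ while $-t\ge0.15\ \mathrm{GeV}^2$.

**Frame.** In the di-muon rest frame, with $e_y$ normal to the hadronic plane,

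$$
q=(q_0,0,0,\kappa),\qquad r=(r_0,0,0,-\kappa),\qquad d=(0,x,y,z).
$$

The muon angles $\Omega_\mu$ parametrize the sphere $x^2+y^2+z^2=Q'(Q'-\omega)$, where $\omega=4m^2/Q'$. With $\nu=q\cdot r$, we will use

$$
\begin{gathered}
q_0+r_0=Q',\qquad \kappa^2=q_0^2+Q^2=r_0^2+R^2,\qquad Q'(r_0-q_0)=Q^2-R^2,\\
\nu=\kappa^2+q_0r_0=Q^2+Q'q_0=R^2+Q'r_0,\\
Q'\kappa^2=\nu q_0+Q^2r_0=\nu r_0+R^2q_0,\qquad \nu^2-Q'^2\kappa^2=Q^2R^2 .
\end{gathered} \tag{3}
$$

Conditions (2) read $r_0>q_0$, which implies $r_0>0$, and $2R^2\neq\omega r_0$.

Let $e_q=(\kappa,0,0,q_0)/Q$ and $e_r=(\kappa,0,0,-r_0)/R$. The photons $q$, $r$ and $q'$ have the real polarization bases $(e_q,e_x,e_y)$, $(e_r,e_x,e_y)$ and $(e_x,e_y,e_z)$. We label these by $i,j\in\{0,x,y\}$, $c\in\{0,x,y\}$ and $a,a'\in\{x,y,z\}$, respectively. Repeated labels are summed without a metric, and boldface products are Euclidean.

**Amplitudes.** Write $\hat a=\gamma\cdot a$ and $j=\bar u(k')\gamma u(k)$. Let $J$ be the elastic proton current and $T_i^a$ the Compton tensor. Up to known, real, nonzero factors independent of the angles, the Compton and Bethe-Heitler (BH) amplitudes are [2]

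$$
\mathcal T_{\rm DDVCS}\propto(\bar u\hat e_av)\,T_i^aj_i,\qquad
\mathcal T_{{\rm BH}_1}\propto(\bar u\hat e_av)\,\bar u(k')\Gamma_e(e_a,J)u(k),\qquad
\mathcal T_{{\rm BH}_2}\propto\bar u\,\Gamma_\mu(j,J)\,v,
$$

$$
\Gamma_e(a,c)=\frac{\hat a(\hat k'+\hat q')\hat c}{Q'r_0+K\cdot q'}+\frac{\hat c(\hat k-\hat q')\hat a}{Q'r_0-K\cdot q'},\qquad
\Gamma_\mu(b,c)=\frac{\hat b(\hat\ell_--\hat q+m)\hat c}{-\nu+\kappa z}+\frac{\hat c(\hat q-\hat\ell_++m)\hat b}{-\nu-\kappa z}.
$$

For beam charge $e=\pm1$ and polarization $P$, the 7-fold cross section is

$$
\sigma_P^e=\sigma_{\rm BH}^e+\sigma_{\rm DDVCS}-e\,\sigma_{{\rm INT}_1}+\sigma_{{\rm INT}_2}. \tag{4}
$$

The first term comes from $|\mathcal T_{{\rm BH}_1}+\mathcal T_{{\rm BH}_2}|^2$ and is known. Each of the others has a part independent of $P$ and a part proportional to $P$.

**Hadronic unknowns.** We assume only Lorentz invariance, gauge invariance and parity. Let $\mathsf e_0,\dots,\mathsf e_3$ be the axes of the proton Breit frame, with $\mathsf e_2=e_y$ and $\mathsf e_3$ along $p'-p$. In terms of Pauli matrices acting on the proton spin,

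$$
J=2MG_E\,\mathsf e_0+iRG_M(\sigma_2\mathsf e_1-\sigma_1\mathsf e_2),\qquad
T_i^a=(\tau_0+\tau_1\sigma_1+\tau_2\sigma_2+\tau_3\sigma_3)_i^a .
$$

Reflection in the hadronic plane allows $\tau_0,\tau_2$ only for the five pairs $(i,a)$ with an even number of labels $y$. It allows $\tau_1,\tau_3$ only for the other four pairs. These are the 18 amplitudes of doubly virtual Compton scattering [16].

On an unpolarized target, $T$ enters (4) only through

$$
W_i^{ac}=\tfrac12{\rm Tr}\,T_i^aJ_c^\dagger,\qquad
C_{ij}^{aa'}=\tfrac14{\rm Tr}\big(T_i^aT_j^{a'\dagger}+T_i^{a'}T_j^{a\dagger}\big). \tag{5}
$$

Both obey the *selection rule* that components with an odd number of labels $y$ vanish. As a vector in its last index,

$$
W=2MG_E\,\tau_0\,\mathsf e_0-iRG_M(\tau_2\,\mathsf e_1-\tau_1\,\mathsf e_2). \tag{6}
$$

Thus $W$ is equivalent to the 14 complex amplitudes in $\tau_0,\tau_1,\tau_2$. We name its components as follows:

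$$
\begin{aligned}
(W_0^{xx},W_0^{yy},W_0^{zx},W_0^{x0},W_0^{z0})&=(\alpha_1,\alpha_2,u_0,v_0,s_0),\\
(W_x^{xx},W_x^{yy},W_x^{zx},W_x^{x0},W_x^{z0})&=(A_1,A_2,u_1,v_1,s_1),\\
(W_y^{xy},W_y^{yx},W_y^{zy},W_y^{y0})&=(A_3,A_4,u_2,v_2).
\end{aligned}
$$

**Lepton tensors.** With $\eta={\rm diag}(1,-1,-1)$ and $\epsilon_{0xy}=1$, the electron tensor $j_ij_j^*$ and the muon decay tensor are

$$
L_{ij}=K_iK_j-Q^2\eta_{ij}+iPQ\,\epsilon_{ijl}(\eta K)_l,\qquad
\lambda_{aa'}=Q'^2\delta_{aa'}-d_ad_{a'},
$$

up to normalization and the sign convention for $P$. The six functions $\lambda_{aa'}$ are linearly independent on the sphere. The squared Compton term is

$$
\sigma_{\rm DDVCS}\propto L_{ij}\lambda_{aa'}C_{ij}^{aa'}. \tag{7}
$$

Let $\mathcal C$ be the real vector space of all functions of this form, where $C$ is any tensor Hermitian in $ij$, symmetric in $aa'$ and obeying the selection rule.

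Let $n=n_0e_q+n_xe_x$ be the unit vector along the part of $p$ orthogonal to $q$. Independence of $p,q,q'$ gives $n_x\ne0$. At fixed beam energy, the dependence on the angle $\phi$ between the leptonic and hadronic planes is

$$
K=Q\Big[\chi n+\sqrt{\chi^2-1}\,\big(\cos\phi\,(n_xe_q+n_0e_x)+\sin\phi\,e_y\big)\Big]. \tag{8}
$$

Here $\chi^2=(1+\varepsilon)/(1-\varepsilon)>1$, with $\varepsilon$ the usual virtual-photon polarization parameter.

The functions $K_0,K_x,K_y$ are linearly independent. The tensor ${\rm Re}\,L$ contains the harmonics $1,\cos\phi,\sin\phi,\cos2\phi,\sin2\phi$ with independent tensor coefficients. The real symmetric tensors whose contraction with it vanishes for all $\phi$ therefore form a line. Direct contraction shows that this line is spanned by

$$
S_{ij}=(\eta n)_i(\eta n)_j+\tfrac12(\chi^2-1)\eta_{ij}.
$$

This is the ambiguity that a second beam energy would normally be needed to remove. We will use

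$$
S_{0y}=S_{xy}=0,\qquad S_{00},\,S_{0x},\,S_{yy}\neq0,\qquad S_{xx}\ne S_{yy}. \tag{9}
$$

**Interference with BH$_2$.** Let $G(\cdot,\cdot,\cdot\,;\cdot,\cdot,\cdot)$ be the determinant of the Minkowski products of two triples of vectors, and put $\tilde a=Q'^2a+(a\cdot d)d$. The Dirac equation reduces the numerators of $\Gamma_\mu$ to $(2b\cdot\ell_--\hat b\hat q)\hat c$ and $-\hat c(2b\cdot\ell_++\hat b\hat q)$. We split each product of three matrices into its vector part and its antisymmetric part $\gamma_{[bqc]}$. The trace $\frac14{\rm Tr}[(\hat\ell_-+m)O(\hat\ell_+-m)\hat a]$ equals $-\frac12c\cdot\tilde a$ for $O=\hat c$, and $-\frac12G(b,q,c;q',a,d)$ for $O=\gamma_{[bqc]}$.

For $O=\Gamma_\mu$ the trace is therefore $\Pi/D_\mu$, where $D_\mu=\nu^2-\kappa^2z^2>0$ and

$$
\Pi(a,b,c)=(q\cdot d)\big[(c\cdot q')(b\cdot\tilde a)-(b\cdot q')(c\cdot\tilde a)-(b\cdot c)(q\cdot\tilde a)\big]+\nu(b\cdot d)(c\cdot\tilde a)-\nu\,G(b,q,c;q',a,d).
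$$

For $\mathbf b,\mathbf c$ in the $xy$ plane, Eq. (3) gives

$$
\begin{aligned}
\Pi(\mathbf a,\mathbf b,\mathbf c)&=\kappa^2z\tilde a_z\,\mathbf b\cdot\mathbf c-\nu(\mathbf a\cdot\mathbf d)(\mathbf b\cdot\mathbf d)(\mathbf c\cdot\mathbf d)+\nu Q'\big[r_0(\mathbf b\cdot\mathbf d)(\mathbf c\cdot\mathbf a)+q_0(\mathbf b\cdot\mathbf a)(\mathbf c\cdot\mathbf d)\big],\\
\Pi(\mathbf a,e_q,\mathbf c)&=Q\big[r_0z(\mathbf a\cdot\mathbf d)(\mathbf c\cdot\mathbf d)+Q'R^2z\,\mathbf c\cdot\mathbf a-\nu Q'a_z\,\mathbf c\cdot\mathbf d\big],\\
\Pi(\mathbf a,\mathbf b,e_r)&=-R\big[q_0z(\mathbf a\cdot\mathbf d)(\mathbf b\cdot\mathbf d)+Q'Q^2z\,\mathbf b\cdot\mathbf a-\nu Q'a_z\,\mathbf b\cdot\mathbf d\big],\\
\Pi(\mathbf a,e_q,e_r)&=-QRz\,\tilde a_z .
\end{aligned}
$$

Hence

$$
\sigma_{{\rm INT}_2}\propto\frac{{\rm Re}\,(L_{ij}X_{ij})}{D_\mu},\qquad X_{ij}=W_i^{ac}\,\Pi(e_a,e_j,e_c). \tag{10}
$$

Introduce the abbreviations

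$$
\begin{gathered}
N=Q'^2-z^2=\omega Q'+x^2+y^2,\qquad g_l=\nu u_l+Rq_0v_l,\qquad h_l=r_0u_l+Rv_l,\\
B=-\nu(\alpha_1x^2+\alpha_2y^2)+\nu Q'r_0(\alpha_1+\alpha_2)+Rs_0(\nu Q'-q_0z^2).
\end{gathered}
$$

Then

$$
\begin{aligned}
X_{00}&=Qz\big[r_0(\alpha_1x^2+\alpha_2y^2)+Q'R^2(\alpha_1+\alpha_2)-Rs_0N\big]+Qx\big[h_0z^2-\nu Q'u_0\big],\\
X_{0x}&=z\big[\kappa^2u_0N-g_0x^2-Q^2Q'Rv_0\big]+x\big[(\nu Q'q_0-\kappa^2z^2)\alpha_1+B\big],\\
X_{0y}&=-g_0\,xyz+y\big[(\nu Q'q_0-\kappa^2z^2)\alpha_2+B\big],\\
X_{y0}&=Qr_0(A_3+A_4)\,xyz+Qy\big[h_2z^2-\nu Q'u_2\big],\\
X_{yx}&=-g_2\,xyz+y\big[\nu Q'q_0A_3-\kappa^2z^2A_4-\nu(A_3+A_4)x^2\big],\\
X_{yy}&=z\big[\kappa^2u_2N-g_2y^2-Q^2Q'Rv_2\big]+x\big[\nu Q'q_0A_4-\kappa^2z^2A_3-\nu(A_3+A_4)y^2\big].
\end{aligned} \tag{11}
$$

The row $X_{xj}$ is obtained from $X_{0j}$ by $(\alpha_1,\alpha_2,u_0,v_0,s_0)\to(A_1,A_2,u_1,v_1,s_1)$.

**Interference with BH$_1$.** The numerators of $\Gamma_e$ reduce to $(2a\cdot k'+\hat a\hat q')\hat c$ and $\hat c(2a\cdot k+\hat a\hat q')$. For definite helicity, $\bar u\gamma_{[abc]}u$ is proportional to $\epsilon(a,b,c,j)$. Since $j$ is null and orthogonal to $K$ and $q$, it is also proportional to $G(a,b,c;K,q,j)$. The identity $\bar u\hat k'\hat c\hat ku=0$ fixes the constant to $1/Q^2$.

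Thus $\bar u\Gamma_eu=2Q'\Lambda/D_e$, where $D_e=Q'^2(r_0^2-\kappa^2K_0^2/Q^2)<0$ and

$$
Q'\Lambda(a,c;j)=Q'r_0\Big[(a\cdot K)(c\cdot j)+\frac{G(a,q',c;K,q,j)}{Q^2}\Big]-(K\cdot q')\big[(q'\cdot c)(a\cdot j)-(a\cdot c)(q'\cdot j)-(a\cdot q)(c\cdot j)\big].
$$

For $\mathbf a,\mathbf c$ in the $xy$ plane,

$$
\begin{aligned}
\Lambda(\mathbf a,\mathbf c;j)&=Q^{-2}\big[r_0\nu(\mathbf a\cdot\mathbf K)(\mathbf c\cdot\mathbf j)-r_0Q'q_0(\mathbf a\cdot\mathbf j)(\mathbf c\cdot\mathbf K)-Q'\kappa^2K_0j_0\,\mathbf a\cdot\mathbf c\big],\\
\Lambda(e_z,\mathbf c;j)&=Q^{-1}\big[R^2K_0\,\mathbf c\cdot\mathbf j+Q'r_0j_0\,\mathbf c\cdot\mathbf K\big],\\
\Lambda(\mathbf a,e_r;j)&=RQ^{-1}\big[Q'K_0\,\mathbf a\cdot\mathbf j-r_0j_0\,\mathbf a\cdot\mathbf K\big],\\
\Lambda(e_z,e_r;j)&=-RK_0j_0 .
\end{aligned}
$$

Here $K_0$ and $j_0$ are components along $e_q$. The interference is

$$
\sigma_{{\rm INT}_1}\propto \frac{\lambda_{aa'}\,{\rm Re}\big[j_iW_i^{ac}\Lambda(e_{a'},e_c;j^*)\big]}{D_e}. \tag{12}
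$$

For any triple $w_i$, the $P$-dependent part of $w_ij_i\,j^*$ is $iPQ\,\zeta(w)$, with

$$
\zeta(w)=(w_xK_y-w_yK_x,\ -w_0K_y-w_yK_0,\ w_0K_x+w_xK_0).
$$

The $P$-dependent part of (12) is therefore proportional to $\lambda_{aa'}Y_{aa'}/D_e$, where $Y_{aa'}=\Lambda(e_{a'},e_c;\zeta(W^{ac}))$ is evaluated on ${\rm Im}\,W$. We need three components:

$$
\begin{aligned}
Q\,Y_{zz}&=K_y\big[-R(Ru_0+Qs_1)K_0+Q'r_0(u_1-u_2)K_x\big],\\
Q^2Y_{yy}&=K_y\big[-\nu(r_0A_4+q_0A_2)K_0+Qr_0(Q\alpha_2+Rv_2)K_x\big],\\
Q^2(Y_{xz}+Y_{zx})&=K_y\big[-(QR^2\alpha_1+Q^2Rv_1+Q'\kappa^2u_1-Q'q_0r_0u_2+QQ'Rs_0)K_0\\
&\qquad\quad+Qr_0(Q'A_1-Q'A_3-Qu_0-Rs_1)K_x\big].
\end{aligned} \tag{13}
$$

**The 5-fold observables.** Integration over $\Omega_\mu$ removes $\sigma_{{\rm INT}_2}$. The observables $\Delta\sigma^{\rm C}$ and $\Delta\sigma_{\rm LU}$ of [4] are the $P$-independent part of the integrated $\sigma_{{\rm INT}_1}$ and its coefficient of $P$.

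By (12) and parity, $D_e\Delta\sigma^{\rm C}$ contains only $1,\cos\phi,\cos2\phi,\cos3\phi$, and $D_e\Delta\sigma_{\rm LU}$ only $\sin\phi,\sin2\phi$. The integrated term (7) contains only $1,\cos\phi,\cos2\phi,P\sin\phi$. At one energy and with both charges, these data hold at most ten real numbers, of which at most six are linear in $T$.

## 3. Reconstruction of the amplitude

**Theorem.** *Fix the beam energy and a point $(Q^2,x_{\rm B},t,Q'^2)$ satisfying the conditions of Section 2. Suppose that the electron cross sections $\sigma^-_{\pm P}$ on an unpolarized target, for a known $P\ne0$, are given on a nonempty open set of angles $(\phi,\Omega_\mu)$, up to a common constant factor. Then:*

1. *The constant is determined, and the 14 complex amplitudes in $\tau_0,\tau_1,\tau_2$ are linear functionals of $\sigma-\sigma_{\rm BH}$.*
2. *The four amplitudes in $\tau_3$ are determined up to one common phase, provided $(\tau_3)_0^y$ and $(\tau_3)_x^y$ do not both vanish.*
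3. *With or without this proviso, the unpolarized-target cross section at this point is determined for every beam charge, energy and polarization. None of these cross sections depends on the common phase of $\tau_3$.*
4. *If the cross sections are also measured with the target polarized along $e_y$, all 18 amplitudes are obtained linearly.*

The main step is to show that no squared Compton term can imitate an interference signal.

**Lemma 1.** *Let $W$ obey the selection rule. If $\sigma_{{\rm INT}_1}+\sigma_{{\rm INT}_2}$, as a function of the angles and of the sign of $P$, belongs to $\mathcal C$, then $W=0$.*

*Proof.* Under $\mathbf d\to-\mathbf d$, $\sigma_{{\rm INT}_2}$ is odd, while $\sigma_{{\rm INT}_1}$ and the elements of $\mathcal C$ are even. Hence $\sigma_{{\rm INT}_2}=0$ and $\sigma_{{\rm INT}_1}\in\mathcal C$.

In (11), the terms with prefactors $x$, $y$, $z$ and $xyz$ have different reflection parities, so they can be compared separately. We call them the $x$-part, the $y$-part, and so on. We write $(ij)$ for the component $ij$ of a tensor equation.

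*Real part.* Here all symbols refer to ${\rm Re}\,W$. The $P$-independent part of (10) gives

$$
X_{ij}+X_{ji}=2f\,S_{ij}, \tag{14}
$$

where $f=X_{yy}/S_{yy}$ is an odd polynomial of degree at most three.

We first show that $f$ is linear on the sphere. Let $b=(-q_0z/Q,\,x,\,y)$. By (11), with $N=Q'^2-z^2$, the quartic parts of $X_{0j}b_j$ and $X_{yj}b_j$ are

$$
-\mathbf d^2\big[\nu(\alpha_1x^2+\alpha_2y^2)+Rq_0s_0z^2+g_0xz\big],\qquad
-\mathbf d^2\big[\nu(A_3+A_4)xy+g_2yz\big].
$$

That of $X_{xj}b_j$ follows by substitution. On the sphere, $f\,S_{ij}b_ib_j=X_{ij}b_ib_j$ therefore equals a polynomial of degree at most three. Its quintic part must then be divisible by the irreducible polynomial $\mathbf d^2$. The quadratic form $S_{ij}b_ib_j$ is not a multiple of $\mathbf d^2$, because $S_{xx}\neq S_{yy}$. So $\mathbf d^2$ divides the cubic part of $f$, and $f=f_xx+f_zz$ on the sphere.

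We now solve (14) in four steps, using (9).

(a) Equation $(00)$ gives $\alpha_1=\alpha_2\equiv\alpha$, $Rs_0=r_0\alpha$, $h_0=0$ and $-\nu QQ'u_0=f_xS_{00}$. The first two relations imply

$$
(\nu Q'q_0-\kappa^2z^2)\alpha+B=\nu Q'(2r_0+\omega)\alpha. \tag{15}
$$

(b) The $z$-parts of $(xx)$ and $(yy)$ give $u_1=u_2=0$ and $-Q^2Q'Rv_2=f_zS_{yy}$.

(c) The $y$-part of $(0y)$ is now $\nu Q'(2r_0+\omega)\alpha+QRv_2z^2=0$, so $\alpha=v_2=0$. The $x$-part of $(0x)$ becomes $QRv_1z^2=2f_xS_{0x}$, so $v_1=f_x=0$. Steps (a) and (b) then give $f=0$ and $s_0=u_0=v_0=0$.

(d) Since $X_{0j}=0$, we have $X_{x0}=X_{y0}=0$. Hence $A_1=A_2$, $Rs_1=r_0A_1$ and $A_4=-A_3$. By the analogue of (15), equation $(xx)$ gives $A_1=0$. The $xz^2$ term of $(yy)$ gives $A_3=0$.

Thus ${\rm Re}\,W=0$.

*Imaginary part.* Now all symbols refer to ${\rm Im}\,W$. Since $K_0,K_x,K_y$ are independent, the $P$-dependent part of (10) gives

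$$
X_{ij}=X_{ji}. \tag{16}
$$

We also need $\sigma_{{\rm INT}_1}\in\mathcal C$. For $aa'=zz,yy,xz$, the selection rule leaves only the $0x$ entry in the part of $C^{aa'}_{ij}$ antisymmetric in $ij$. The corresponding $P$-dependent term of (7) is a constant times $K_y$. Each bracket in (13) is therefore a constant multiple of $D_e$.

By (8), the brackets have degree at most one in $\cos\phi$, whereas $D_e$ has degree exactly two because $n_x\neq0$. So the brackets vanish, and so do their coefficients of $K_0$ and $K_x$. The unknowns now split into two groups.

*First group.* The $y$-part of $(0y)$ and the $x$-part of $(0x)$ in (16) give $\alpha_1=\alpha_2\equiv\alpha$, $u_1=u_2\equiv u$, $v_1=v_2\equiv v$, and

$$
q_0(r_0\alpha-Rs_0)=Q(r_0u+Rv),\qquad (r_0+\omega)\alpha+Rs_0+Qu=0 .
$$

From (13) we have

$$
Q\alpha+Rv=0,\qquad QR^2\alpha+Q^2Rv+Q'(\kappa^2-q_0r_0)u+QQ'Rs_0=0 .
$$

Eliminating $v$ and $s_0$ leaves

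$$
\begin{aligned}
\big[q_0(2r_0+\omega)+Q^2\big]\alpha-Q(r_0-q_0)u&=0,\\
Q(q_0-2r_0-\omega)\alpha-q_0(r_0-q_0)u&=0 .
\end{aligned}
$$

Take $q_0$ times the first equation minus $Q$ times the second. The result is $\kappa^2(2r_0+\omega)\alpha=0$, so $\alpha=0$. Since $r_0\ne q_0$, also $u=v=s_0=0$.

*Second group.* The $z$-part of $(0x)$ gives

$$
\kappa^2u_0+QRs_1=Qr_0A_2,\qquad g_0=Qr_0(A_2-A_1),\qquad QRv_0=\omega r_0A_2-R^2(A_1+A_2). \tag{17}
$$

The $xyz$-part of $(0y)$, and the $y$-part of $(xy)$ at $x=z=0$, give

$$
g_0=-Qr_0(A_3+A_4),\qquad \omega A_2+r_0A_1-q_0A_3+Rs_1=0. \tag{18}
$$

From (13) we have $Ru_0+Qs_1=0$ and $r_0A_4+q_0A_2=0$. Setting $A_2=r_0\beta$, we obtain

$$
u_0=Q\beta,\qquad s_1=-R\beta,\qquad A_4=-q_0\beta,\qquad A_3=A_1-(r_0-q_0)\beta .
$$

Insert these values and $v_0$ into the second equations of (18) and (17):

$$
\begin{aligned}
(r_0-q_0)A_1+\big[\omega r_0-R^2+q_0(r_0-q_0)\big]\beta&=0,\\
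\nu(r_0-q_0)A_1+\big[Q^2(\nu-r_0^2)+q_0r_0(\omega r_0-R^2)\big]\beta&=0 .
\end{aligned}
$$

Subtracting $\nu$ times the first from the second and using (3) gives

$$
\kappa^2(2R^2-\omega r_0)\,\beta=0. \tag{19}
$$

By (2), $\beta=0$. Then $A_1=0$, and the rest of the group vanishes. Thus ${\rm Im}\,W=0$. ∎

The condition $t\ne t_*$ enters only in (19), so at most one real parameter escapes the linear extraction on that surface. The argument for ${\rm Re}\,W$ needs no beam polarization.

**Lemma 2.** *For $\sin\phi\ne0$, continue (4) to the complexified muon sphere. Then $\sigma_{\rm BH}$ has a double pole at $\kappa z=\nu$, and the other terms have at most simple poles there.*

*Proof.* Only the square of the first term of $\Gamma_\mu$ can give a double pole. At the pole, $\ell=\ell_--q=r-\ell_+$ is on shell. The unpolarized proton tensor is real and symmetric, so only ${\rm Re}\,L$ contributes.

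Contracting $\gamma^\rho(\hat\ell_-+m)\gamma^\sigma$ with ${\rm Re}\,L$ gives a matrix $\hat V+s$, with $V$ a vector and $s$ a scalar. On shell,

$$
(\hat\ell+m)(\hat V+s)(\hat\ell+m)=2(\ell\cdot V+ms)(\hat\ell+m).
$$

The trace therefore factorizes, and the coefficient of the double pole is proportional to

$$
(4M^2G_E^2+R^2G_M^2)\,\big[(K\cdot\ell_-)^2+c_1\big]\big[((p+p')\cdot\ell_+)^2+c_2\big],
$$

where $c_1,c_2$ do not depend on $\mathbf d$. The pole lies on the conic $x^2+y^2=Q'(Q'-\omega)-\nu^2/\kappa^2$. The right-hand side is negative by (3), so the conic is irreducible. Both brackets are nonconstant on it, because $K_y\neq0$ and $(p+p')_x\ne0$. Their product does not vanish identically. ∎

*Proof of the theorem.* After multiplication by $D_e^2D_\mu^2$, every term of (4) is a polynomial in $\cos\phi$, $\sin\phi$ and $\mathbf d$. Data on an open set therefore determine the cross section at all angles.

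For statement 1, Lemma 2 fixes the normalization by comparison with the known double pole of $\sigma_{\rm BH}$. By Lemma 1, the real-linear map from $W$ to $\sigma-\sigma_{\rm BH}$ modulo $\mathcal C$ is injective. It has a linear left inverse, and (6) then gives $\tau_0,\tau_1,\tau_2$.

For statement 2, note that $C$ is a sum of four separate terms, one for each of $\tau_0,\dots,\tau_3$. Subtract the known interferences and the first three of these terms. Writing $\tau=\tau_3$, what remains is (7) with

$$
2C_{ij}^{aa'}=\tau_i^a\tau_j^{a'*}+\tau_i^{a'}\tau_j^{a*}.
$$

It determines each $C^{aa'}$ up to a real multiple of $S$. The only possible nonzero entries of $\tau$ are $\tau_0^y,\tau_x^y,\tau_y^x,\tau_y^z$. If $a$ or $a'$ is $y$, then $C_{yy}^{aa'}=0$. Otherwise $C_{00}^{aa'}=0$. Since $S_{yy}$ and $S_{00}$ are nonzero, the multiple is fixed in both cases.

Now $C^{yy}$ gives $(\tau_0^y,\tau_x^y)$ up to a phase. If this pair is nonzero, the relations $2C_{yj}^{ay}=\tau_y^a\tau_j^{y*}$, for $a=x,z$ and $j=0,x$, give the other two entries with the same phase.

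For statement 3, we have determined both tensors (5) without using the proviso. They do not depend on the beam, and they are invariant under $\tau_3\to e^{i\psi}\tau_3$.

For statement 4, a target polarization $P_n$ along $e_y$ inserts $1+P_n\sigma_2$ between the two matrices in each trace of (5). It preserves the reflection symmetry, so Lemma 1 applies to the new $W$. The component $c=y$ of $W$ changes by $P_nRG_M\tau_3$, which gives $\tau_3$. ∎

The cross section is affine in the target spin. The configuration of statement 4 can therefore be assembled from longitudinally and transversely polarized runs [17].

## 4. Projections

For an unpolarized target and one beam energy, the comparison with [4] is as follows. The amplitude has 36 real parameters.

| Data | Obtained linearly | Obtained in total |
|---|---|---|
| 5-fold, polarized $e^-$ and $e^+$ | at most 6 | at most 10 |
| 7-fold, polarized $e^-$ only | 28 | 35 (generically) |

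**Separation of the CFFs.** Take the leading-order twist-two tensor of [2], with the nucleon bilinears contracted with $\bar q=q+q'$. Their Breit-frame reduction gives, up to known nonzero tensors in $(i,a)$,

$$
\tau_0\propto\bar q_0\Big(\mathcal H+\frac{t}{4M^2}\mathcal E\Big),\qquad
\tau_2\propto\bar q_1(\mathcal H+\mathcal E),\qquad
\tau_1\propto\bar q_1\widetilde{\mathcal H},\qquad
\tau_3\propto\bar q_3\Big(\widetilde{\mathcal H}+\frac{t}{4M^2}\widetilde{\mathcal E}\Big).
$$

The Breit components $\bar q_0\propto\bar q\cdot(p+p')$ and $\bar q_3\propto Q^2+Q'^2$ are nonzero. So is $\bar q_1$, by independence of $p,q,q'$.

The real and imaginary parts of $\mathcal H$, $\mathcal E$ and $\widetilde{\mathcal H}$ thus follow linearly, and the modulus of the last combination follows from statement 2. By (1), ${\rm Im}(\mathcal H+\mathcal E)$ gives the charge-weighted singlet part of $H+E$ at $x=\xi'$ without a polarized target. The other eleven complex components of $W$ test the twist-two description.

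**Estimators.** As in [4], we neglect the variation of the cross section across a bin in $(Q^2,x_{\rm B},t,Q'^2)$. Let $\mathcal L$ be the integrated luminosity times the bin volume. Let $\mathcal A(\phi,\Omega_\mu)$ be a known acceptance, positive on some open set, and define

$$
\langle g\rangle=\frac12\sum_{\pm P}\int d\phi\,d\Omega_\mu\,\mathcal A\,g .
$$

Write $\sigma_{{\rm INT}_1}+\sigma_{{\rm INT}_2}=\sum_I\theta_If_I$, where $\theta_1,\dots,\theta_{28}$ are the real and imaginary parts of $W$. The functions $f_I$ are given by (10) and (12).

We use the method of optimal observables [18]. Choose a positive continuous reference function $\sigma_0$. Let $f_I^\perp$ be the component of $f_I$ orthogonal to $\mathcal C$ for the scalar product $\langle gg'/\sigma_0\rangle$. By Lemma 1, the matrix $F_{IJ}=\langle f_I^\perp f_J^\perp/\sigma_0\rangle$ is positive definite. Set

$$
w_I=\sum_J(F^{-1})_{IJ}\frac{f_J^\perp}{\sigma_0},\qquad
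\theta_I^{\rm est}=\frac1{\mathcal L}\sum_{\rm events}w_I-\langle w_I\sigma_{\rm BH}\rangle . \tag{20}
$$

We have $\langle w_If_J\rangle=\delta_{IJ}$, and $\langle w_Ig\rangle=0$ for all $g\in\mathcal C$. The estimator is therefore unbiased for every Compton amplitude, however large. Poisson statistics give

$$
{\rm Cov}(\theta_I^{\rm est},\theta_J^{\rm est})=\langle w_Iw_J\sigma\rangle/\mathcal L , \tag{21}
$$

which equals $F^{-1}/\mathcal L$ when $\sigma_0=\sigma$. Since $\Delta\sigma^{\rm C}$ and $\Delta\sigma_{\rm LU}$ are linear in $\theta$, both become weighted sums over electron events.

**Statistical comparison.** Take ideal detectors, as in [4], with equal total luminosity and beam polarization in the two schemes. For this comparison only, we adopt the BH-dominance approximation: $\sigma_{\rm DDVCS}$ is dropped, and $\sigma_{\rm BH}$ sets the fluctuations. No projection off $\mathcal C$ is then needed, and we take $\sigma_0=\sigma_{\rm BH}$.

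Let $F^{(5)}$ be the Fisher information per unit $\mathcal L$ of the 5-fold data. For $f=\sum_I\vartheta_If_I$,

$$
\vartheta^TF\vartheta=\frac12\sum_{\pm P}\int d\phi\int d\Omega_\mu\frac{f^2}{\sigma_{\rm BH}},\qquad
\vartheta^TF^{(5)}\vartheta=\frac12\sum_{\pm P}\int d\phi\,\frac{\big(\int d\Omega_\mu f\big)^2}{\int d\Omega_\mu\,\sigma_{\rm BH}} .
$$

The second expression holds for any division of the running time between $e^-$ and $e^+$, since reversing the charge only changes the sign of $\int d\Omega_\mu f$.

By the Cauchy-Schwarz inequality, the first expression is at least the second. Equality requires $f=g(\phi,P)\,\sigma_{\rm BH}$. Lemma 2 then forces $g=0$, and Lemma 1 forces $\vartheta=0$. Hence $F-F^{(5)}$ is positive definite.

Consider any nonzero linear combination $c^T\theta$. The Cramér-Rao bound in the direction $\vartheta=F^{-1}c$ shows that every unbiased 5-fold estimator of it has

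$$
{\rm Var}\ \ge\ \frac{(c^T\vartheta)^2}{\mathcal L\,\vartheta^TF^{(5)}\vartheta}\ >\ \frac{c^TF^{-1}c}{\mathcal L}.
$$

The right-hand side is attained by (20). In this approximation, the electron-only analysis measures $\Delta\sigma^{\rm C}$ and $\Delta\sigma_{\rm LU}$ with strictly smaller statistical errors than the two-beam 5-fold analysis.

## 5. Conclusion

The muon angular distribution makes DDVCS with a polarized electron beam a complete experiment, generically up to one phase. It contains everything that positron beams or other beam energies could determine on an unpolarized target. It yields 28 real parameters linearly, where the 5-fold observables yield at most 6, and it separates $\mathcal H$, $\mathcal E$ and $\widetilde{\mathcal H}$ at leading twist. A target polarized normal to the hadronic plane supplies the last phase.

These results are analytic, and the covariance (21) has not been evaluated for a GPD model or a detector. We do not claim that all 35 parameters can be measured precisely at the planned luminosities. Combinations that enter only through power-suppressed terms will need more events, and the strict statistical gain is established only under BH dominance. QED radiative corrections and detector resolution are not included, and positron data remain useful for controlling them. Evaluating (21) with the SoLID and $\mu$CLAS12 acceptances would show which amplitudes are within reach.
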